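\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\bn}{{\bf n}}
\newcommand{\dif}{\mathrm{d}}

\title{One-loop kinematic numerators from the worldsheet:\\ cubic graphs with quadratic propagators from labelled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Hou, Tian and Zhang expressed the Jacobi-satisfying numerators of cubic trees as sums over labelled trees. We extend their formula to one-loop graphs with quadratic propagators, using Cayley functions whose edges carry difference operators in the loop momentum. With it we prove one-loop color-kinematics duality for any number of gluons, with arbitrary polarizations and in any dimension. The result covers pure Yang-Mills theory and the parity-even amplitudes of theories with adjoint scalars and fermions. The numerators are finite sums of iterated residues and obey all Jacobi identities and graph symmetries off shell. An $m$-gon numerator is a polynomial in the loop momentum of degree at most $m$, which improves to $m-2$ with supersymmetry and to $m-4$ with maximal supersymmetry. Denominators, which are known to be unavoidable for dimension-independent six-gluon numerators, can be restricted to products of external Mandelstam invariants.
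\end{abstract}

\tableofcontents

\section{Introduction}

The color-kinematics duality of Bern, Carrasco and Johansson (BCJ) \cite{BCJ1,BCJ2} asks for a cubic-graph representation of gauge-theory amplitudes whose numerators obey the antisymmetry and Jacobi relations of color factors. Two sets of such numerators can be multiplied to give a gravity amplitude \cite{BCJ2,BDHK}. At tree level the numerators exist for any multiplicity, while at loop level they have mostly been found case by case (see \cite{review} for a review).

At tree level, a systematic source of numerators is the Cachazo-He-Yuan (CHY) formula \cite{CHY1,CHY2,CHY3}. Its half-integrands can be expanded in Cayley functions \cite{GHZ,DuTeng}, which are attached to labelled trees $\Gamma$. He, Hou, Tian and Zhang \cite{HHTZ} showed that the coefficients $\bn_\Gamma$ of such an expansion give the numerator of every cubic tree $g$,
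\begin{equation}\label{tree}
\bn_g=\sum_{\Gamma\in F(g)}{\rm sgn}^\rho_\Gamma\,\bn_\Gamma\,.
\end{equation}
Here $\rho$ is a planar ordering of $g$, and $F(g)$ consists of the labelled trees that are connected on the legs of each pole of $g$. They left open the problem of a systematic loop-level method with quadratic propagators.

Let us state this problem at one loop. We take $n$ incoming massless momenta with $\sum_ik_i=0$, and write $k_S=\sum_{i\in S}k_i$ and $s_S=k_S^2/2$. A one-loop cubic graph $g=(g_1|\cdots|g_m)$ is an $m$-gon with a rooted binary tree $g_a$ at each corner, and $\ell$ is the loop momentum entering the first corner. The Jacobi identities express all numerators through those of the $n$-gons, $N(\rho;\ell)$:
\begin{equation}\label{jacobi}
\bn_g(\ell)=N(g_1g_2\cdots g_m;\ell)\,,
\end{equation}
where each $g_a$ is expanded as a nested commutator and $N$ is extended linearly. This defines a solution of all Jacobi identities precisely when
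\begin{align}
N(\rho_1\rho_2\cdots\rho_n;\ell)&=N(\rho_2\cdots\rho_n\rho_1;\ell+k_{\rho_1})\,,\label{cyclic}\\
N(\rho_1\rho_2\cdots\rho_n;\ell)&=(-1)^nN(\rho_n\cdots\rho_2\rho_1;-\ell)\,.\label{reflect}
\end{align}
The difficulty is to satisfy \eqref{cyclic} together with the unitarity cuts. Forward limits of tree numerators do not obey it in general, and they lead to propagators linear in $\ell$ \cite{HSZ,GM,EHST}.

With quadratic propagators, all-multiplicity numerators are known for special helicities \cite{BIMO,HMS,DZZ}. For general polarizations, explicit solutions reach seven points in maximal super-Yang-Mills (SYM) theory \cite{BDMO,perfect} and five points in pure Yang-Mills (YM) theory \cite{BDDHN,CHZZ,MZ}. The scalar-loop building blocks of the YM integrand have been treated with up to three gluons \cite{DFWX}. One can also invert a one-loop propagator matrix \cite{CHZZ,DFWX}, but this does not guarantee polynomial dependence on $\ell$, and a general proof of \eqref{cyclic} is singled out in \cite{CHZZ} as the missing step. Other constructions need counterterms \cite{Borsten}, or allow external poles and raise the degree in $\ell$ (see section 5 of \cite{Sung}). Recently Sung \cite{Sung} showed that six-gluon YM numerators cannot be dimension-independent polynomials in Lorentz products, and left open which relaxation of locality is sufficient.

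In this note we extend \eqref{tree} to all one-loop graphs, see \eqref{ng}, and use the extension to show that poles in external kinematics are sufficient for all $n$. Consider YM theory in $D$ dimensions, with $N_s\geq0$ real adjoint scalars and with adjoint fermions having $N_f\geq0$ on-shell states, all massless. Our main result is that \emph{for every $n\geq4$ and arbitrary polarizations, the parity-even one-loop $n$-gluon amplitude has numerators with the following properties.}
\begin{enumerate}
\item[(i)] They obey all Jacobi identities and graph symmetries off shell, and they are covariant under relabelling of the gluons.
\item[(ii)] They reproduce every cut of two or more loop propagators, except for the singular cuts of bubbles on external legs. They therefore give the integrand up to scaleless terms.
\item[(iii)] An $m$-gon numerator is a polynomial in $\ell$ of degree at most $m-\nu$, and it vanishes for $m<\nu$. Here $\nu=0$ in general, $\nu=2$ with supersymmetry and $\nu=4$ for maximal SYM.
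\item[(iv)] They are polynomials in Lorentz products, divided by powers of $q\cdot k_S$ for one generic vector $q$. The vector $q$ can be eliminated, leaving only powers of the Mandelstam invariants $s_S$ with $2\leq|S|\leq n-2$ in the denominators.
\end{enumerate}
No Gram determinant appears in a denominator, so the result holds for any $n$ in four dimensions as well. By \cite{Sung}, the denominators in (iv) cannot be dropped altogether.

Several ingredients have known origins. Our periodicity condition is the nodal-sphere form of homology invariance in chiral splitting \cite{DP,MS2,BES}, and related worldsheet functions appear in \cite{FHZZ,DZZ}. Our edge factors are degenerate Kronecker-Eisenstein kernels, whose products are used as bases at genus one \cite{LV,MSbasis,RSZ}. Double poles are removed by integration by parts, as in \cite{BK,Strassler}. The new step is an integration by parts that preserves both \eqref{cyclic} and the power counting at every multiplicity.

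We present the theory-independent formulas in sec.~\ref{sec2} and apply them to gauge theories in sec.~\ref{sec3}. Two derivations are given in the appendices.

\section{One-loop kinematic numerators from Cayley numerators}\label{sec2}

We place the node of the sphere at $\s=0,\infty$ and set $z_i=\log\s_i$ and $\partial_i=\partial/\partial z_i$. The basic objects are
\begin{equation}
\theta_{ij}=\frac{\s_i}{\s_i-\s_j}=1-\theta_{ji}\,,\qquad
\dot\theta_{ij}:=\theta_{ij}\theta_{ji}=\partial_i\theta_{ij}=-\partial_j\theta_{ij}\,.
\end{equation}
By a \emph{function} we mean a polynomial in the $\theta_{ij}$ and $\ell$, with coefficients depending on external data.

For an ordered partition of the legs, let $f|_{A_1|\cdots|A_m}$ be the limit $\s_{A_1}\ll\cdots\ll\s_{A_m}$ with fixed ratios inside each block. It sets $\theta_{ij}=1$ and $\theta_{ji}=0$ whenever the block of $j$ precedes that of $i$. It respects products and commutes with $\partial_i$. If all blocks are single legs, the partition is an ordering $\rho$ and we call the limit the \emph{value} $f(\rho)$. All values of a derivative $\partial_if$ vanish.

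A function is \emph{logarithmic} if it is a linear combination of products of $\theta_{ij}$ over the edges of forests. After orienting the edges towards roots and dividing by $\prod_i\s_i$, such products are Cayley functions with one extra node at $\s=0$. Their standard reduction to Parke-Taylor factors \cite{GHZ} reads
\begin{equation}\label{PT}
f=\sum_{\rho\in S_n}f(\rho)\,\theta_\rho\,,\qquad
\theta_\rho:=\theta_{\rho_2\rho_1}\theta_{\rho_3\rho_2}\cdots\theta_{\rho_n\rho_{n-1}}\,.
\end{equation}

Let $T_S$ be the shift $\ell\to\ell+k_S$. We call $f$ \emph{periodic} if
\begin{equation}\label{periodic}
f|_{S|\bar S}=T_S\,f|_{\bar S|S}
\end{equation}
for every non-empty proper subset $S$, with complement $\bar S$. The conditions for $S$ and $\bar S$ are equivalent. Taking $S=\{\rho_1\}$ shows that the values of a periodic function obey \eqref{cyclic}. Conversely, if $N$ obeys \eqref{cyclic}, then $\sum_\rho N(\rho;\ell)\theta_\rho$ is periodic, since the limit $S|\bar S$ retains exactly the orderings that begin with $S$.

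Products and derivatives of periodic functions are periodic. The basic examples are $\dot\theta_{ij}$ and
\begin{equation}\label{PE}
P_i=\ell+\sum_{j\neq i}k_j\,\theta_{ij}\,,\qquad E_i=k_i\cdot P_i\,.
\end{equation}
For $P_i$, condition \eqref{periodic} is immediate when $i\notin S$, and the other case follows by taking complements. The value $P_i(\rho)$ is the loop momentum entering the vertex of leg $i$, and $E_i=0$ are the scattering equations.

\subsection{One-loop Cayley functions}

To make an edge $\theta_{ij}$ periodic we need to invert $1-T_S$, which has a kernel on polynomials. We therefore choose a vector $q$ with $q\cdot k_S\neq0$ for all non-empty proper $S$, and a formal variable $\eta$. A \emph{twisted function} is $e^{\eta\,q\cdot\ell}$ times a function whose coefficients are formal Laurent series in $\eta$. After stripping off the exponential, $T_S$ acts as $e^{x_S}$ with $x_S=\eta\,q\cdot k_S+k_S\cdot\partial_\ell$. Hence $1-T_S$ is invertible on twisted functions:
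\begin{equation}\label{inverse}
\frac1{1-T_S}=-\frac1{x_S}+\frac12-\frac{x_S}{12}+\cdots\,,\qquad
\frac1{x_S}=\sum_{b\geq0}\frac{(-k_S\cdot\partial_\ell)^b}{(\eta\,q\cdot k_S)^{b+1}}\,,
\end{equation}
where the last sum terminates. We write $[f]_0$ for the coefficient of $\eta^0$ after expanding the exponential as well. It is an ordinary function, polynomial in $\ell$. The operation $[\,\cdot\,]_0$ commutes with shifts, limits and $\partial_i$, so it preserves periodicity.

Let $\Gamma$ be a labelled tree on $1,\dots,n$ with root $1$. For $i\neq1$, let $\pi(i)$ be its parent, and let $S_i$ consist of $i$ and all its descendants. We define the \emph{one-loop Cayley function}
\begin{equation}\label{cayley}
C_\Gamma=\prod_{i=2}^nG_i\,,\qquad G_i=\theta_{i\,\pi(i)}+\frac{T_{S_i}}{1-T_{S_i}}\,.
\end{equation}
Its factors commute. It acts on a \emph{Cayley numerator} $\bn_\Gamma$, which can be any $\s$-independent twisted function. The result $C_\Gamma\bn_\Gamma$ is logarithmic, and it is also periodic.

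To see this, \emph{merge} a leg $i$ into a leg $j$, by deleting $i$ and giving $j$ the momentum $k_i+k_j$. We claim that
\begin{equation}\label{extend}
c\ \text{ periodic in the merged legs}\quad\Longrightarrow\quad
\Big(\theta_{ij}+\frac{T_i}{1-T_i}\Big)c\ \text{ periodic}\,.
\end{equation}
If $i$ and $j$ are on the same side of $S|\bar S$, the first factor is unchanged and \eqref{periodic} is the condition on $c$. Otherwise we may assume $i\in S$ and $j\notin S$. The first factor then becomes $T_i/(1-T_i)$ on the left of \eqref{periodic} and $1/(1-T_i)$ on the right, while the two limits of $c$ differ by $T_{S\setminus i}$. This proves \eqref{extend}. Removing the leaves of $\Gamma$ one at a time proves that $C_\Gamma\bn_\Gamma$ is periodic.

\subsection{Cubic graphs from labelled trees}\label{secng}

For any choice of Cayley numerators, the values of $\sum_\Gamma[C_\Gamma\bn_\Gamma]_0$ therefore obey \eqref{cyclic}. We now evaluate \eqref{jacobi} for these values.

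Let $\rho$ be the planar ordering of $g=(g_1|\cdots|g_m)$. Let $F(g)$ be the set of labelled trees that are connected on the legs of every branch of every $g_a$, including $g_a$ itself. A tree in $F(g)$ has $n-m$ \emph{inner} edges, which lie within a corner, and $m-1$ \emph{outer} edges. Put $\chi_i=1$ if $i$ precedes $\pi(i)$ in $\rho$, and $\chi_i=0$ otherwise. Then
\begin{equation}\label{ng}
\boxed{\ \bn_g=\sum_{\Gamma\in F(g)}{\rm sgn}^\rho_\Gamma
\Bigg[\prod_{(i,\pi(i))\ {\rm outer}}\frac{T_{S_i}^{\,\chi_i}}{1-T_{S_i}}\ \bn_\Gamma\Bigg]_0\,,\qquad
{\rm sgn}^\rho_\Gamma=\prod_{(i,\pi(i))\ {\rm inner}}(-1)^{\chi_i}\,.\ }
\end{equation}
For $m=1$ there are no outer edges, and \eqref{ng} is the formula \eqref{tree} of \cite{HHTZ} for a tree with $n+1$ legs.

To derive \eqref{ng}, note that \eqref{jacobi} is an alternating sum over flips of the $n-m$ vertices of the trees $g_a$. If $i$ and $j$ lie in different corners, the value of $\theta_{ij}$ does not depend on the flips. If they lie in the same corner, it depends only on the flip at the vertex where their branches meet. For any product of factors $\theta_{ij}+{\rm const}$, the sum thus factorizes over the vertices. It vanishes unless every vertex is the meeting point of at least one factor. In particular,
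\begin{equation}\label{count}
\text{a product of fewer than $n-m$ factors $\theta_{ij}$ does not contribute to an $m$-gon.}
\end{equation}
A labelled tree has at most $n-m$ edges within corners. It therefore contributes only if the two branches at each vertex are joined by exactly one edge, which means $\Gamma\in F(g)$. Each inner edge then gives $(-1)^{\chi_i}$, and each outer edge gives the value of $G_i$ shown in \eqref{ng}.

As an example, take three legs and denote the Cayley numerators of $1\gets2\gets3$, $1\gets3\gets2$ and $3\to1\gets2$ by $\bn_a$, $\bn_b$ and $\bn_c$. With $[\,\cdot\,]_0$ understood,
\begin{gather}
\bn_{1|2|3}=\frac{\bn_a}{(1-T_{23})(1-T_3)}+\frac{T_2\,\bn_b}{(1-T_{23})(1-T_2)}+\frac{\bn_c}{(1-T_2)(1-T_3)}\,,\nonumber\\
\bn_{[1,2]|3}=\frac{\bn_a+\bn_c}{1-T_3}\,,\qquad \bn_{1|[2,3]}=\frac{\bn_a-\bn_b}{1-T_{23}}\,,\\
\bn_{[[1,2],3]}=\bn_a+\bn_c\,,\qquad \bn_{[1,[2,3]]}=\bn_a-\bn_b\,.\nonumber
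\end{gather}
The last line gives the $s$- and $t$-channel numerators of a four-point tree. Jacobi identities that involve a shift, such as $\bn_{[1,2]|3}(\ell)-\bn_{[1,2]|3}(\ell+k_3)=\bn_{[[1,2],3]}(\ell)$, are manifest.

\subsection{General expansion into Cayley functions}

We next show that every periodic function, with poles of any order, is a sum of Cayley functions and derivatives of \emph{periodic} functions. First we twist it by multiplying with
\begin{equation}\label{K}
K=e^{\eta\,q\cdot\ell}\prod_{j=2}^n\big(\theta_{j1}+e^{\eta\,q\cdot k_j}\theta_{1j}\big)=1+O(\eta)\,.
\end{equation}
This factor is periodic, since it equals $C_\Gamma\bn_\Gamma$ for the star centered at $1$, with $\bn_\Gamma=e^{\eta\,q\cdot\ell}\prod_{j\geq2}(1-e^{\eta\,q\cdot k_j})$. Clearly $[Kf]_0=f$.

For $2\leq r\leq n$, let ${\cal F}_r$ be the set of forests $\varphi$ given by a choice of parents $\pi(i)<i$ for $i=r,\dots,n$. For these $i$ we define $S_i$ and $G_i$ as in \eqref{cayley}. In particular ${\cal F}_2$ consists of the $(n-1)!$ increasing labelled trees. We define iterated residues
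\begin{equation}
R^b_{ij}f=\mathop{\rm Res}_{z_i=z_j}(z_i-z_j)^bf\,,\qquad
R^b_\varphi=R^b_{r\,\pi(r)}\,R^0_{r+1\,\pi(r+1)}\cdots R^0_{n\,\pi(n)}\,.
\end{equation}
Writing $\partial_S=\sum_{i\in S}\partial_i$, the expansion of a periodic function $f$ is
\begin{equation}\label{expansion}
\boxed{\ f={\sf L}f+\sum_{r=2}^n\sum_{\varphi\in{\cal F}_r}\partial_{S_r}\,v_\varphi(f)\,,\qquad
{\sf L}f=\sum_{\Gamma\in{\cal F}_2}\big[C_\Gamma\,R^0_\Gamma(Kf)\big]_0\,,\ }
\end{equation}
where
\begin{equation}\label{v}
v_\varphi(f)=\sum_{b\geq1}\frac{(-1)^b}{b!}\Big[\big(\partial_r^{\,b-1}G_r\big)\,G_{r+1}\cdots G_n\,R^b_\varphi(Kf)\Big]_0\,.
\end{equation}
The sum over $b$ is finite. The function ${\sf L}f$ is logarithmic and has the same values as $f$.

We say that a function has \emph{weight} at most $w$ if it can be written as a polynomial of total degree at most $w$ in the $\theta_{ij}$ and $\ell$. In appendix \ref{appA} we prove \eqref{expansion} together with two properties:
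\begin{itemize}
\item every $v_\varphi(f)$ is periodic;
\item if $f$ has weight at most $w$, then $v_\varphi(f)$ has weight at most $w-1$.
\end{itemize}
By \eqref{inverse}, the only new denominators are powers of $q\cdot k_S$.

Applying \eqref{expansion} to $f=\sum_\rho N(\rho;\ell)\theta_\rho$ shows that \eqref{ng} is complete: every solution of \eqref{cyclic} that is polynomial in $\ell$ comes from some Cayley numerators.

\section{Expansion of correlators and explicit kinematic numerators in gauge theories}\label{sec3}

We first recall the cuts to be matched. Let $J_i^{\mu\nu}=\e_i^\mu k_i^\nu-k_i^\mu\e_i^\nu$, viewed as a Lorentz generator, which acts on spinors as $\frac14J_{i\,\mu\nu}\gamma^\mu\gamma^\nu$. For a set $B$ of legs, define
\begin{equation}
W_B=\sum_{\text{orderings }\rho\text{ of }B}\theta_\rho\,J_{\rho_1}J_{\rho_2}\cdots J_{\rho_{|B|}}\,,\qquad W_\emptyset=1\,.
\end{equation}
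Consider a scalar, fermion or gluon line with ends at $\s_+=0$ and $\s_-=\infty$, which absorbs the gluons $A$ in the color ordering $\beta$. Its tree amplitude is the matrix element, in the corresponding representation, of \cite{CHY3,LamYao,EHST}
\begin{equation}\label{corner}
{\cal A}_A(\beta)=\sum_{B\subset A}\int\dif\mu\ {\rm PT}(+,\beta,-)\,\frac{W_B}{\prod_{i\in B}\s_i}\,{\rm Pf}\,\Psi_{A\setminus B}\,.
\end{equation}
Here ${\rm Pf}\,\Psi_H$ is the CHY Pfaffian of the gluons in $H$, normalized to contain $\prod_{i\in H}\e_i\cdot P_i/\s_i$ with unit coefficient. The measure is normalized so that $\theta_\rho/\prod_i\s_i$ integrates to the bi-adjoint amplitude ${\sf m}(\beta|\rho):=m(+,\beta,-|+,\rho,-)$. For one gluon, ${\cal A}=\e\cdot\ell+J$.

The sum over states in the loop is the linear functional on products of $r$ generators
\begin{equation}
\tau(X_1\cdots X_r)={\rm tr}_V(X_1\cdots X_r)-N_f\,\frac{{\rm tr}_S(X_1\cdots X_r)}{{\rm tr}_S1}+(N_s-2)\,\delta_{r,0}\,,
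\end{equation}
where ${\rm tr}_V$ is the vector trace and ${\rm tr}_S$ is the parity-even spinor trace. It is cyclic, and reversing the product multiplies it by $(-1)^r$. The universal expansion of \cite{EHST,CDHZ} states that the parity-even integrand is a sum of traces $\tau(J\cdots J)$ times scalar-loop Yang-Mills-scalar integrands, in which the legs inside the trace are bi-adjoint scalars. Its cut with corners $A_1,\dots,A_m$ is thus $\tau({\cal A}_{A_1}\cdots{\cal A}_{A_m})$. With couplings and a common normalization removed, property (ii) is the set of equations
\begin{equation}\label{cuts}
\sum_{\rho^1,\dots,\rho^m}\ \prod_{a=1}^m{\sf m}(\beta^a|\rho^a)\ N(\rho^1\cdots\rho^m;\ell)=\tau\big({\cal A}_{A_1}(\beta^1)\cdots{\cal A}_{A_m}(\beta^m)\big)\,.
\end{equation}
Here $m\geq2$, $|A_a|\leq n-2$, and $\beta^a,\rho^a$ are orderings of $A_a$. The momenta $\ell_a=\ell+k_{A_1}+\cdots+k_{A_{a-1}}$ entering the corners are null.

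\subsection{Numerators for any multiplicity}

Rather than reducing the Pfaffian, we use the bosonic correlator \cite{BK,Strassler}
\begin{equation}\label{bos}
{\cal K}_H=\sum_M\ \prod_{\{i,j\}\in M}\Big(-\frac{\e_i\cdot\e_j}{\alpha'}\,\dot\theta_{ij}\Big)\prod_{i\in H\ {\rm unpaired}}\e_i\cdot P_i\,,
\end{equation}
where $M$ runs over all sets of disjoint pairs in $H$ and $\alpha'$ is a formal parameter. We define
\begin{equation}\label{I}
{\cal I}=\sum_{B\subset\{1,\dots,n\}}\tau(W_B)\,{\cal K}_{\bar B}=\sum_{p=0}^{\lfloor n/2\rfloor}(-\alpha')^{-p}\,{\cal I}_p\,.
\end{equation}
Since $W_B|_{S|\bar S}=W_{B\cap S}W_{B\cap\bar S}$ and $\tau$ is cyclic, $\tau(W_B)$ is periodic. Hence so is every ${\cal I}_p$.

Replacing each derivative in \eqref{expansion} by the corresponding scattering equation defines an operator on periodic functions,
\begin{equation}\label{Lambda}
\Lambda f=\sum_{r=2}^n\sum_{\varphi\in{\cal F}_r}E_{S_r}\,v_\varphi(f)\,,\qquad E_S=\sum_{i\in S}E_i\,.
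\end{equation}
The one-loop numerators are
\begin{equation}\label{main}
\boxed{\ N(\rho;\ell)=\Phi(\rho)\,,\qquad \Phi=\sum_{p=0}^{\lfloor n/2\rfloor}\Lambda^p\,{\cal I}_p\,.\ }
\end{equation}
Equivalently, all $\bn_g$ are given by \eqref{ng}, with $\bn_\Gamma=R^0_\Gamma(K\Phi)$ for increasing trees and $\bn_\Gamma=0$ for the others. Since $\Phi$ is periodic, \eqref{cyclic} holds. The only denominators are powers of $q\cdot k_S$.

It remains to prove \eqref{cuts}. Let $\nabla_i=\partial_i+\alpha'E_i$, and write $\cong$ for equality up to terms $\nabla_iv$. Then \eqref{expansion} says that $f\cong{\sf L}f-\alpha'\Lambda f$. Because $\Lambda f$ is again periodic, we can iterate, and obtain an identity of formal Laurent series,
\begin{equation}\label{series}
{\cal I}\cong\sum_{p}\sum_{t\geq0}(-\alpha')^{t-p}\,{\sf L}\Lambda^t{\cal I}_p\,.
\end{equation}
The coefficient of $\alpha'^0$ on the right is ${\sf L}\Phi$.

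Now take the limit $A_1|\cdots|A_m$ of \eqref{series}. For $i\in A_a$, the functions $P_i$ and $E_i$ become those of a tree with legs $A_a$ and incoming momentum $\ell_a$. Pairs that join two corners drop out of \eqref{bos}, so
\begin{equation}\label{factor}
{\cal I}|_{A_1|\cdots|A_m}=\tau({\cal J}_{A_1}\cdots{\cal J}_{A_m})\,,\qquad
{\cal J}_A=\sum_{B\subset A}W_B\,{\cal K}_{A\setminus B}\,.
\end{equation}
In appendix \ref{appB} we construct, for each cut and each choice of the $\beta^a$, a functional $\langle\,\cdot\,\rangle$ that is linear over Laurent series in $\alpha'$ and has the following properties:
\begin{enumerate}
\item[(a)] $\langle\nabla_iv\rangle=0$;
\item[(b)] if $f$ is logarithmic, $\langle f\rangle=\sum_{\rho^1,\dots,\rho^m}\prod_a{\sf m}(\beta^a|\rho^a)\,f(\rho^1\cdots\rho^m)$;
\item[(c)] it factorizes on products of functions of the separate corners;
\item[(d)] for a single corner, $\langle{\cal J}_A\rangle={\cal A}_A(\beta)+O(\alpha')$, with no negative powers of $\alpha'$.
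\end{enumerate}
Apply it to the limit of \eqref{series} and take the coefficient of $\alpha'^0$. Limits of logarithmic functions are logarithmic, and ${\sf L}\Phi$ has the values $N(\rho;\ell)$. By (a) and (b), we therefore obtain the left-hand side of \eqref{cuts}. By \eqref{factor}, (c) and (d), the same quantity is the right-hand side. This proves (ii).

\subsection{Power counting, symmetries and gravity}

Let $\nu$ be such that $\tau$ vanishes on all products of fewer than $\nu$ generators. We can always take $\nu=0$. With supersymmetry, $\tau(1)=D-2+N_s-N_f=0$ and $\tau(X)=0$, so we can take $\nu=2$. Furthermore,
\begin{equation}
\tau(XY)=\Big(1-\frac{N_f}8\Big){\rm tr}_V(XY)\,,\qquad \tau(XYZ)=\frac12\,\tau([X,Y]Z)\,,
\end{equation}
where the second identity follows from cyclicity and reversal. For maximal SYM $N_f=8$, which gives the familiar $\nu=4$.

For $i\in B$ we have the current-algebra recursion
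\begin{equation}\label{Wrec}
W_B=J_i\,W_{B\setminus i}+\sum_{j\in B\setminus i}\theta_{ij}\,W_{B\setminus i}\big|_{J_j\to[J_j,J_i]}\,.
\end{equation}
Indeed, both sides are logarithmic, and their values agree on commuting $J_i$ to the left. Induction on $|B|$ now shows that $\tau(W_B)$ has weight at most $|B|-\nu$, for any linear functional with the stated vanishing property. For the first term of \eqref{Wrec} one uses the functional $\tau(J_i\,\cdot\,)$, which has this property with $\nu-1$.

Since $\dot\theta_{ij}$ has weight two and $P_i$ has weight one, every ${\cal I}_p$ has weight at most $n-\nu$. The operator $\Lambda$ does not raise the weight, because $v_\varphi$ lowers it by one and $E_S$ has weight one. Thus $\Phi$ has weight at most $n-\nu$. By \eqref{count}, a monomial that contributes to an $m$-gon contains at least $n-m$ factors $\theta_{ij}$, which leaves at most $m-\nu$ powers of $\ell$. This proves (iii).

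Next consider the reflection $\s_i\to1/\s_i$, $\ell\to-\ell$. It acts as
\begin{equation}
\theta_{ij}\to\theta_{ji}\,,\qquad P_i\to-P_i-k_i\,,\qquad \nabla_i\to-\nabla_i\,,\qquad {\cal I}\to(-1)^n{\cal I}\,,
\end{equation}
and it preserves periodic functions, logarithmic functions and weights. Reflecting \eqref{series} shows that the right-hand side of \eqref{reflect} is another solution of \eqref{cyclic}, (ii) and (iii). The same holds for any relabelling of $N$, since ${\cal I}$ is permutation invariant. These conditions are preserved by averaging. The average of \eqref{main} over relabellings and reflection therefore has property (i) as well.

The double copy follows by the usual argument \cite{BCJ2,BDHK}. Equation \eqref{cuts} says that on each cut $N$ differs from the sewn tree-level numerators by a null vector of $\bigotimes_a{\sf m}$. Such vectors drop out of the bilinear form $N\cdot\bigotimes_a{\sf m}\cdot\tilde N$. Hence the products $\bn_g\tilde\bn_g$ reproduce the corresponding cuts of the double-copy gravity theory, for all $n$ and with quadratic propagators.

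\subsection{Examples}

We write $w_i=q\cdot k_i$ and $u_i=q\cdot P_i$. The term $p=0$ of \eqref{main} is the ordered product of three-point vertices,
\begin{equation}
{\cal I}_0(\rho)=\tau\Big(\prod_{a=1}^n\big(\e_{\rho_a}\cdot P_{\rho_a}(\rho)+J_{\rho_a}\big)\Big)\,.
\end{equation}

Let us compute $\Lambda\dot\theta_{12}$ for any $n$. In each $z_j$ with $j\geq3$, the function $K\dot\theta_{12}$ has only a simple pole at $z_1$. So only the star with $r=2$ contributes to \eqref{Lambda}. With $y=e^{\eta w_2}$, the sum over $b$ in \eqref{v} produces the periodic primitive of $(\theta_{21}+y\theta_{12})\dot\theta_{12}$ in $z_2$:
\begin{equation}
v_\varphi=\Bigg[e^{\eta\,q\cdot\ell}\prod_{j\geq3}\big(\theta_{j1}+e^{\eta w_j}\theta_{1j}\big)
\Big(\frac{y(1+y)}{2(1-y)}+y\,\theta_{21}+\frac{1-y}2\,\theta_{21}^2\Big)\Bigg]_0=-\frac{u_1}{w_2}\,.
\end{equation}
One checks directly that $\partial_2(-u_1/w_2)=\dot\theta_{12}$. Thus
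\begin{equation}\label{pair}
\Lambda\dot\theta_{12}=-\frac{(q\cdot P_1)(k_2\cdot P_2)}{q\cdot k_2}\,.
\end{equation}
For $q=k_1$ this is the two-gluon coefficient found in \cite{DFWX}. On a corner $\{1,2\}$, the term $(q\cdot\ell)E_2$ drops out by the BCJ relation. What remains is $-\e_1\cdot\e_2\,k_2\cdot\ell$ for the ordering $21$ and zero for $12$, in agreement with the tree-level rule of \cite{DuTeng,HHTZ}.

In the proof of \eqref{main}, any periodic primitives of the same weight can be used in place of \eqref{v}. For example, the identities
\begin{align}
\partial_2(u_1\,\e_3\cdot P_3)&=-w_2\,\dot\theta_{12}\,\e_3\cdot P_3-\e_3\cdot k_2\,\dot\theta_{23}\,u_1\,,\nonumber\\
2\,\dot\theta_{23}\,u_1&=\frac{\partial_1(u_2u_3)}{w_1}-\frac{\partial_2(u_1u_3)}{w_2}-\frac{\partial_3(u_1u_2)}{w_3}
\end{align}
give the replacement
\begin{equation}\label{triple}
\dot\theta_{12}\,\e_3\cdot P_3\ \longrightarrow\ -\frac{E_2u_1}{w_2}\,\e_3\cdot P_3
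-\frac{\e_3\cdot k_2}{2w_2}\Big(\frac{E_1u_2u_3}{w_1}-\frac{E_2u_1u_3}{w_2}-\frac{E_3u_1u_2}{w_3}\Big)\,.
\end{equation}
The factor $\tau(W_B)$ is a spectator in \eqref{pair} and \eqref{triple}. These two rules thus cover all terms of \eqref{I} with $|\bar B|\leq3$, which is all of maximal SYM through seven points. For instance, before symmetrization the hexagon is
\begin{equation}
N(\rho;\ell)={\cal I}_0(\rho)-\sum_{i<j}\e_i\cdot\e_j\ t_{ij}\ \frac{q\cdot P_i(\rho)\ k_j\cdot P_j(\rho)}{q\cdot k_j}\,,
\end{equation}
where $t_{ij}$ is $\tau$ of the product of the other four generators, a multiple of the $t_8$ tensor. For larger $|\bar B|$ one uses \eqref{v}.

\subsection{Removing the reference vector}

We finally prove the second part of (iv). Set $q=\sum_j\xi_jk_j$ with indeterminates $\xi_j$. For a large enough integer $M$, the product $\Delta=\prod_S(q\cdot k_S)^M$ over non-empty proper subsets clears all denominators of \eqref{main}. Expand in monomials $\xi^\mu$:
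\begin{equation}
\Delta=\sum_\mu\xi^\mu\Delta_\mu\,,\qquad \Delta\,N=\sum_\mu\xi^\mu N_\mu\,.
\end{equation}
The $\Delta_\mu$ are polynomials in the $s_{ij}$, and the $N_\mu$ are polynomials in Lorentz products. Each $N_\mu$ obeys \eqref{cyclic} and (iii). It also obeys \eqref{cuts} with the right-hand side multiplied by $\Delta_\mu$. Therefore
\begin{equation}\label{noq}
N'=\frac{\sum_\mu h_\mu N_\mu}{\sum_\mu h_\mu\Delta_\mu}
\end{equation}
is a solution for any polynomials $h_\mu$ in the $s_{ij}$ that make the denominator non-zero. In other words, every non-zero element of the ideal generated by the $\Delta_\mu$ is an admissible denominator.

We view this ideal in the polynomial ring of the $n(n-3)/2$ independent Mandelstam variables. All $\Delta_\mu$ vanish at a point exactly when one linear factor of $\Delta$ vanishes identically in $\xi$, that is, when
\begin{equation}\label{locus}
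k_S\cdot k_j=0\quad\text{for some $S$ and all $j$}\,.
\end{equation}
If $2\leq|S|\leq n-2$, this implies $s_S=0$. If $S$ or $\bar S$ is a single leg $i$, it implies $s_{ij}=0$ for all $j$. By Hilbert's Nullstellensatz, a power of $\prod_{2\leq|S|\leq n-2}s_S$ lies in the ideal. Using it in \eqref{noq} and symmetrizing as before proves (iv).

Another choice is $h_\mu=\Delta_\mu$. The denominator is then a sum of squares, and for real momenta it vanishes only on \eqref{locus}. In Minkowski signature, \eqref{locus} requires that some $k_S$ vanishes or that all momenta are collinear. Away from these configurations the resulting numerators are regular, even on the factorization poles $s_S=0$.

\section{Outlook}

Formula \eqref{ng} extends the map from labelled trees to cubic graphs to one loop, and \eqref{main} supplies its input for gluon amplitudes. Together they establish one-loop color-kinematics duality with quadratic propagators and the expected power counting at all multiplicities. The obstruction of \cite{Sung} is removed by denominators that depend only on external momenta.

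We have not determined the smallest denominators. The admissible ones form an ideal, whose zero set is contained in \eqref{locus} and which is proper for six gluons in YM theory. It would be interesting to find its generators, and to decide whether it is proper for maximal SYM at eight or more points. We have also not implemented \eqref{main} or studied its efficiency. The short form of \eqref{triple} suggests looking for a graphical rule for the primitives.

Our proof does not cover external fermions or parity-odd terms. Since sec.~\ref{sec2} is independent of the theory, what is needed in those cases is a periodic correlator with the correct cuts. At two loops there are further obstructions to local numerators \cite{BDN,EMP}, and it is natural to ask whether external poles suffice there too.

\appendix

\section{Derivation of the Cayley expansion}\label{appA}

In this appendix we prove \eqref{expansion} and the two properties of $v_\varphi$. We first treat one leg. Let $F$ be a periodic twisted function of the legs $1,\dots,r$, with $r\geq2$, where leg $r$ carries momentum $k_S$ for a non-empty proper subset $S$ of the original legs. Then
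\begin{equation}\label{partial}
F=\sum_{j<r}\sum_{b\geq0}\frac{(-1)^b}{b!}\,\partial_r^{\,b}\Big(\theta_{rj}+\frac{T_S}{1-T_S}\Big)R^b_{rj}F\,,
\end{equation}
and each $R^b_{rj}F$ is a periodic twisted function of the legs obtained by merging $r$ into $j$.

\begin{proof}
As a function of $\s_r$, $F$ is rational, finite at $0$ and $\infty$, and has poles only at the $\s_j$. Since $\theta_{rj}=1/(z_r-z_j)+\text{regular}$, the two sides of \eqref{partial} have the same principal parts. Their difference $c$ is thus independent of $\s_r$. On each side, the limit $\s_r\to0$ is $T_S$ applied to the limit $\s_r\to\infty$. Hence $(1-T_S)c=0$, and $c=0$ by \eqref{inverse}.

The residues are polynomials in the remaining $\theta$'s, because these polynomials are closed under differentiation. The residue at $z_r=z_j$ commutes with every limit in \eqref{periodic} that keeps $r$ and $j$ in the same block. These limits give precisely the periodicity conditions of the merged legs.
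\end{proof}

Apply \eqref{partial} to $F=Kf$ with $r=n$. Keep the terms with $b\geq1$, apply \eqref{partial} with $r=n-1$ to the coefficients $R^0_{nj}F$, and continue down to $r=2$. The result is
\begin{equation}\label{iterated}
Kf=\sum_{\Gamma\in{\cal F}_2}C_\Gamma R^0_\Gamma(Kf)+\sum_{r=2}^n\sum_{\varphi\in{\cal F}_r}\sum_{b\geq1}\frac{(-1)^b}{b!}\big(\partial_r^{\,b}G_r\big)G_{r+1}\cdots G_n\,R^b_\varphi(Kf)\,.
\end{equation}
For $i>r$, the legs $i$ and $\pi(i)$ are either both in $S_r$ or both outside it, so $\partial_{S_r}G_i=0$. The function $R^b_\varphi(Kf)$ depends only on $\s_1,\dots,\s_{r-1}$, so it too is annihilated by $\partial_{S_r}$. On $G_r$, the operator $\partial_{S_r}$ acts as $\partial_r$. We can therefore pull out one $\partial_{S_r}$ from each term of the second sum, and taking $[\,\cdot\,]_0$ gives \eqref{expansion}.

For periodicity, $G_rR^b_\varphi(Kf)$ is periodic in the merged legs $1,\dots,r$ by \eqref{extend}, and so are its derivatives with respect to $z_r$. Applying \eqref{extend} to $G_{r+1},\dots,G_n$ in turn shows that $v_\varphi(f)$ is periodic.

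For the weight, we assign weight $-1$ to $\eta$. That is, $e^{\eta\,q\cdot\ell}\sum_t\eta^tF_t$ has weight at most $w$ if each $F_t$ has weight at most $w+t$, where negative weight for $F_t$ means $F_t=0$. Multiplication by $K$ and the operation $[\,\cdot\,]_0$ do not raise the weight. By \eqref{inverse}, $G_i$ raises it by at most one. Each $\partial_i$ also raises it by at most one.

Finally, $R^b_{rj}$ lowers the weight by at least $b+1$. To see this, write a monomial of degree $w$ as $\theta_{rj}^{\,a}$ times a factor of degree $w-a$ that is regular at $z_r=z_j$. The residue involves at most $a-b-1$ derivatives of this factor, so it has degree at most $w-b-1$. In \eqref{v}, the residues thus lower the weight by at least $n-r+b+1$, and the other factors raise it by at most $n-r+b$. This proves the bound on $v_\varphi(f)$.

\section{Derivation of the tree-level functional}\label{appB}

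\subsection*{Properties (a)--(c)}

This part is a formal-series version of the standard reduction of twisted cohomology to logarithmic forms \cite{ESV,Mizera}. Fix momenta on the cut such that no uncut propagator is singular. Let $X=\prod_a{\cal M}_{0,|A_a|+2}$ be the space of the $\s_i$ modulo rescaling of each corner. Fixing one $\s_i=1$ per corner identifies $X$ with the complement of a hyperplane arrangement. Let ${\rm vol}$ be the product of the remaining $\dif z_i$.

On the cut, $\sum_{i\in A_a}E_i=(\ell_{a+1}^2-\ell_a^2)/2=0$. Hence $\omega=\sum_iE_i\,\dif z_i$ is a one-form on $X$, and it is a linear combination of $\dif\log\s_i$ and $\dif\log(\s_i-\s_j)$. With $\nabla=\dif+\alpha'\omega\wedge$, we have $\nabla^2=0$ and
\begin{equation}
(\nabla_iv)\,{\rm vol}=\nabla(v\,\iota_{\partial_i}{\rm vol})\,.
\end{equation}
Call a form logarithmic if it lies in the algebra generated by these $\dif\log$'s. In top degree these are the forms $f\,{\rm vol}$ with $f$ logarithmic. We use the theorem of Brieskorn \cite{Brieskorn}, combined with the algebraic de Rham theorem \cite{Grothendieck}: every closed regular form on $X$ is a logarithmic form plus the differential of a regular form, and an exact logarithmic form is zero.

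Applying the first statement order by order in $\alpha'$, we can write any function as
\begin{equation}\label{reduce}
f\,{\rm vol}=L\,{\rm vol}+\nabla\psi\,,
\end{equation}
where $L$ is a series of logarithmic functions and $\psi$ a series of regular forms. We define $\langle f\rangle$ by applying formula (b) to $L$.

To show that this is well defined, suppose $L\,{\rm vol}=\nabla\psi$, and let $\alpha'^t\psi_t$ be the lowest term of $\psi$. Then $\dif\psi_t$ is logarithmic and exact, so it vanishes. Hence $\psi_t=\lambda_t+\dif\kappa_t$ with $\lambda_t$ logarithmic. Subtract $\alpha'^t(\lambda_t+\nabla\kappa_t)$ from $\psi$ and $\alpha'^{t+1}\omega\wedge\lambda_t$ from $L\,{\rm vol}$, and repeat. We find $L\,{\rm vol}=\alpha'\omega\wedge\lambda$ for a logarithmic series $\lambda$.

This form vanishes on the scattering equations $\omega=0$, so its CHY integral is zero for generic kinematics of the corners. By \eqref{PT}, that integral is the expression in (b). Its vanishing for each logarithmic $\lambda$ is a rational identity among the ${\sf m}(\beta|\rho)$, and it holds wherever they are finite. Thus $\langle f\rangle$ is well defined, and (a) and (b) hold by construction. Multiplying the decompositions \eqref{reduce} of the separate corners gives (c).

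For a single corner and an $\alpha'$-independent function $f$, we also have
\begin{equation}\label{leading}
\langle f\rangle=\sum_\rho{\sf m}(\beta|\rho)\,f(\rho)+O(\alpha')\,.
\end{equation}
Indeed, consider the average of $f$ over a torus with fixed radii $|\s_{\rho_1}|<|\s_{\rho_2}|<\cdots$. It is independent of the radii, so it equals $f(\rho)$. Exact forms integrate to zero over this torus. The leading term of $L$ in \eqref{reduce} therefore has the same values as $f$.

\subsection*{Property (d)}

Let $H=A\setminus B$, and let $W$ be any logarithmic function of the legs in $B$. It suffices to show that
\begin{equation}\label{toshow}
\langle W{\cal K}_H\rangle-\int\dif\mu\ {\rm PT}(+,\beta,-)\,\frac{W}{\prod_{i\in B}\s_i}\,{\rm Pf}\,\Psi_H=O(\alpha')\,.
\end{equation}
We use gauge invariance, in the spirit of \cite{ART,FDHF}.

\begin{proof}
Let $Q$ be the coefficient of any non-positive power of $\alpha'$ in \eqref{toshow}. We regard it as a polynomial in independent variables $\e_i\cdot\e_j$, $\e_i\cdot k_j$ ($j\neq i$) and $\e_i\cdot\ell$. It is linear in each $\e_i$ with $i\in H$.

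First, $Q$ vanishes under $\e_i\to k_i$. For the Pfaffian this is the usual consequence of the scattering equations. For the first term it follows from (a), because $\partial_i(\e_j\cdot P_j)=-\e_j\cdot k_i\,\dot\theta_{ij}$ gives
\begin{equation}
W{\cal K}_H\big|_{\e_i\to k_i}=\frac1{\alpha'}\nabla_i\big(W{\cal K}_{H\setminus i}\big)\,.
\end{equation}

Second, every monomial of $Q$ contains a factor $\e_i\cdot\e_j$. When these factors are set to zero, ${\cal K}_H=\prod_{i\in H}\e_i\cdot P_i$, while $\prod_{i\in H}\s_i\,{\rm Pf}\,\Psi_H$ is the determinant with diagonal entries $\e_i\cdot P_i$ and off-diagonal entries $-\e_i\cdot k_j\,\theta_{ij}$. By the matrix-tree theorem, this determinant is the expansion of $\prod_i\e_i\cdot P_i$ with all terms containing a cycle $\theta_{i_1i_2}\theta_{i_2i_3}\cdots\theta_{i_ri_1}$ removed (compare \cite{DZZ}). Its product with $W$ is logarithmic. All values of a cycle vanish, so \eqref{leading} gives the claim.

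Now suppose $Q\neq0$, and take a monomial of $Q$ with the smallest number of factors $\e\cdot\e$. Choose one such factor $\e_i\cdot\e_j$, and draw an arrow $a\to b$ for each factor $\e_a\cdot k_b$. The gluons whose arrows eventually lead to $i$ or $j$ form, together with the marked edge $ij$, a tree ${\cal T}$. All its arrows point towards the marked edge, and no other factor of the monomial involves its vertices.

Keep those other factors fixed. For each edge $e$ of ${\cal T}$, let $c(e)$ be the coefficient in $Q$ of the monomial in which $e$ is marked and the other edges point towards $e$. For a vertex $x$ of ${\cal T}$, substitute $\e_x\to k_x$ and extract the monomial in which all edges of ${\cal T}$ point towards $x$. Terms in which $\e_x$ is contracted with a momentum cannot contribute, since they would have fewer factors $\e\cdot\e$ than the minimum. Hence
\begin{equation}
\sum_{e\ni x}c(e)=0\qquad\text{for every vertex $x$ of ${\cal T}$}\,.
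\end{equation}
Removing leaves one at a time gives $c(e)=0$ for all $e$. This contradicts $c(ij)\neq0$, so $Q=0$.
\end{proof}

\end{document}
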